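\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}

\begin{document}

\title[Lyapunov spectrum with critical points]{The Lyapunov spectrum of some systems with parabolic and critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hausdorff dimension of the set of points with prescribed lower and upper Lyapunov exponents for a class of piecewise $C^1$ interval maps. Parabolic points are allowed, and so are critical points whose critical values have a positive Lyapunov exponent. Critical points add a new term to the formula of Gelfert and Rams, which answers a question of Gelfert, Przytycki and Rams in the negative. For almost every quadratic map without an attracting cycle, the points with negative lower exponent form a set of dimension $1/2$.
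\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find the irregular part of the Lyapunov spectrum of interval maps with critical points. We begin with the class of maps.

Let $I_1,\ldots,I_p\subset[0,1]$ be compact intervals with disjoint interiors, let $X$ be their union, and let $f\colon X\to[0,1]$ be given on each $I_i$ by a $C^1$ map. A common endpoint of two of these intervals is a \emph{junction}. There $f$ may have two values, and we disregard the countably many points whose orbits meet a junction. We assume one of the following.
\begin{itemize}
\item[(M)] The $I_i$ can be cut into finitely many intervals, at least two in all, on which $f$ is strictly monotone and which form a Markov partition: the image of each either contains a given one or misses its interior. The transition matrix is primitive, and the maximal length of a Markov cylinder tends to $0$ with its level. We write $\Lambda$ for the limit set.
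\item[(E)] We have $p=1$, $f(X)=X$, and every subinterval is mapped onto $X$ by some iterate. We put $\Lambda=X$.
\end{itemize}
Let $\underline\chi(x)$ and $\overline\chi(x)$ be the lower and upper limits of $\frac1n\log|(f^n)'(x)|$. When they agree we write $\chi(x)$. We also assume:
\begin{itemize}
\item[(C)] The set $\Crit$ of zeros of $f'$ is a finite, possibly empty, subset of $\Lambda$. For each $c\in\Crit$ there is a real $\ell_c>1$ with $|f'(x)|\asymp|x-c|^{\ell_c-1}$ near $c$, the closure of the orbit of $c$ contains no junction, and $\lambda_c=\chi(f(c))$ exists and is positive.
\end{itemize}
Parabolic cycles and recurrent critical points are allowed, and there is no distortion hypothesis. For real $\alpha\le\beta$, with $\alpha$ possibly negative, we study
\[
\cL(\alpha,\beta)=\{x\in\Lambda\colon\underline\chi(x)=\alpha,\ \overline\chi(x)=\beta\}.
\]

Write $\chi(\mu)=\int\log|f'|\,d\mu$ and put
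\[
P(t)=\sup_\mu\big(h_\mu(f)-t\chi(\mu)\big),\qquad
F(q)=\frac1q\inf_{t\in\bR}\big(P(t)+tq\big)\quad(q>0),
\]
where $\mu$ runs over the ergodic probability measures on $\Lambda$ with positive entropy and finite exponent. This is a version of the hidden pressure used in \cite{GPRR}. Let $F(0)=\lim_{q\to0+}F(q)$, and $F(q)=-\infty$ for $q<0$.

For uniformly expanding maps, $F(\alpha)$ is the dimension of $\cL(\alpha,\alpha)$, see \cite{Wei}. Results on regular level sets beyond that case include \cite{Hof,IT,JJOP}. Gelfert and Rams \cite[Theorem 1]{GR} treated Markov maps with parabolic points but without critical points. They proved that nonempty level sets with $\beta>0$ satisfy
\begin{equation}\label{eq:old}
\dimH\cL(\alpha,\beta)=\min\{F(\alpha),F(\beta)\}.
\end{equation}
Critical points were admitted by Gelfert, Przytycki and Rams, for rational maps in \cite{GPR1} and for smooth multimodal maps in \cite{GPR2}. For non-exceptional maps they obtained the estimates
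\[
\min\{F(\alpha),F(\beta)\}\le\dimH\cL(\alpha,\beta)\le\max\Big\{0,\max_{\alpha\le q\le\beta}F(q)\Big\}.
\]
In the absence of indifferent cycles they also proved the upper bound $\max\{0,F(\beta)\}$. In the remark following \cite[Theorem 2]{GPR2} they ask whether \eqref{eq:old} holds in general.

It does not, and we now describe the missing term. For $c\in\Crit$ and $q>\alpha$ let
\[
\kappa_c=\frac{\lambda_c}{\ell_c},\qquad
\rho=\rho_c(\alpha,q)=\frac{q-\alpha}{\ell_c-1},\qquad
\gamma_c(\alpha,q)=\frac{q+\rho}{1+\rho/\kappa_c}.
\]
Suppose that an orbit has finite-time exponent $q$ at time $n$ and is then at distance $e^{-\rho n}$ from $c$. The exponent falls at once to $\alpha$. It then moves to $\gamma_c(\alpha,q)$ while the orbit follows that of $c$. Call $(c,q)$ \emph{admissible} for $(\alpha,\beta)$ if
\[
\max\{0,\alpha\}<q\le\beta\quad\text{and}\quad\alpha\le\gamma_c(\alpha,q)\le\beta.
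\]
With the convention $\sup\varnothing=-\infty$, define
\begin{align*}
G(\alpha,\beta)&=\sup\Big\{\frac{qF(q)}{q+\rho_c(\alpha,q)}\colon(c,q)\text{ admissible}\Big\},\\
D(\alpha,\beta)&=\min\big\{F(\beta),\ \max\{F(\alpha),G(\alpha,\beta)\}\big\}.
\end{align*}
We give the empty set dimension $0$.

\begin{theorem}\label{thm:1}
Assume {\rm(M)} or {\rm(E)}, and {\rm(C)}. For all real $\alpha\le\beta$ with $\beta>0$,
\[
\dimH\cL(\alpha,\beta)=\max\{0,D(\alpha,\beta)\}.
\]
More generally, for every set $A$ of such pairs,
\[
\dimH\bigcup_{(\alpha,\beta)\in A}\cL(\alpha,\beta)=\max\Big\{0,\sup_AD\Big\}.
\]
\end{theorem}

Without critical points $G=-\infty$, and we recover both formulas of \cite[Theorem 1]{GR} (Remark~\ref{rem:GR}). With critical points, \eqref{eq:old} can fail even for an analytic non-exceptional map and for $\alpha,\beta$ in the interior of the spectrum (Example~\ref{ex:counter}). The estimates of \cite{GPR1,GPR2} need no growth condition on the critical orbits, whereas our formula involves the numbers $\lambda_c$. We make no claim when these do not exist or vanish.

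If only the lower exponent is prescribed, the $\lambda_c$ drop out of the answer. Put $d_0=\sup_{q>0}F(q)$.

\begin{theorem}\label{thm:2}
Assume in addition that $\Crit\ne\varnothing$, and let $\ell=\max_c\ell_c$. For every real $\alpha\ne0$,
\[
\dimH\{\underline\chi=\alpha\}=\max\Big\{0,\ \sup_{q>0,\ q\ge\alpha}\frac{(\ell-1)\,qF(q)}{\ell q-\alpha}\Big\}.
\]
For $\alpha<0$ this equals $(1-1/\ell)\,t$, where $t>0$ is the unique solution of $P(t)=t|\alpha|/\ell$. Moreover,
\[
\dimH\{\underline\chi<0\}=\Big(1-\frac1\ell\Big)d_0
\quad\text{and}\quad
\dimH\{\underline\chi=-\infty\}=0.
\]
\end{theorem}

By a theorem of Avila and Moreira, condition (C) is typical among quadratic maps without an attracting cycle. This gives the following.

\begin{corollary}\label{cor}
For Lebesgue almost every $a\in(0,4]$ such that $x\mapsto ax(1-x)$ has no attracting cycle, the set $\{x\in[0,1]\colon\underline\chi(x)<0\}$ has Hausdorff dimension $1/2$.
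\end{corollary}

\begin{remark}
Let $\chi_{\inf}$ and $\chi_{\sup}$ be the extreme exponents of invariant measures. For non-exceptional maps of an interval without indifferent cycles, Theorems 2 and 3 of the arXiv version of \cite{GPR2} also state a bound in terms of $\alpha^\sharp=\beta/(1+(\beta-\alpha)/\chi_{\sup})$, and state that $\cL(\alpha,\beta)$ is empty if $\alpha^\sharp<\chi_{\inf}$. If negative $\alpha$ are allowed there, these two statements conflict with our results when $\chi_{\inf}>0$. Indeed, $\alpha^\sharp\to0$ as $\alpha\to-\infty$, while close visits to a critical point produce every negative lower exponent. Our proofs use no result of \cite{GPR2}.
\end{remark}

Several of our tools have known origins. Bound periods are due to Benedicks and Carleson \cite{BC}. The lower bound adapts the w-measures of \cite{GR}. The new term comes from a shrinking target problem in the sense of Hill and Velani \cite{HV}. For rational maps with critical points in the Julia set, such problems were recently studied by Ji \cite{Ji}, who also inserts single inverse branches into a horseshoe. Here the size of the target depends on the derivative along the orbit, and the exponent has to be followed after the target is hit. The main point is to show that nothing else changes \eqref{eq:old}.

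Section~\ref{sec:pre} contains examples and the distortion estimates. In Section~\ref{sec:hyp} we build horseshoes and relate them to the pressure. Section~\ref{sec:upp} gives the upper bound. Section~\ref{sec:low} gives the lower bound and ends with the proofs of the results stated above.

\section{Preliminaries}\label{sec:pre}

\subsection{Examples}

Expansive mixing Markov maps without critical points, such as the Manneville--Pomeau maps, satisfy (M) and (C). Here are two examples with a critical point.

\begin{example}[Chebyshev map]
For $f(x)=4x(1-x)$ we have $F(\log2)=1$ and $F=-\infty$ elsewhere, $\ell_c=2$ and $\kappa_c=\log2$. Theorem~\ref{thm:1} gives
\[
\dimH\cL(\alpha,\log2)=\frac{\log2}{2\log2-\alpha}\qquad(\alpha\le\log2).
\]
Through the conjugacy with the tent map, this agrees with the classical formula for shrinking targets.
\end{example}

\begin{example}[failure of \eqref{eq:old} inside the spectrum]\label{ex:counter}
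Let
\[
f(x)=\begin{cases}4x&\text{on }[0,\frac14],\\ 1-(64x-32)^2&\text{on }[\frac{31}{64},\frac{33}{64}],\\ 64x-63&\text{on }[\frac{63}{64},1].\end{cases}
\]
There are four full monotone branches. In the metric $dx/\sqrt{1-x}$, which has finite total length, $f$ expands by at least $4$ on the first branch and by at least $8$ on the others. So (M) holds. Condition (C) holds with $c=\frac12$, $\ell_c=2$, $\lambda_c=\log64$ and $\kappa_c=\log8$. The set $\Lambda$ is isolated, all its cycles are hyperbolic repelling, and the two affine branches make $f$ non-exceptional in the sense of \cite{GPR2}.

By the ergodic theorem and recurrence, every ergodic measure satisfies $\chi(\mu)\ge\log4+\mu((\frac14,1])\log2$. This gives the upper bound in
\[
\log(4^{-t}+64^{-t})\le P(t)\le\log(4^{-t}+3\cdot8^{-t})\qquad(t\ge0).
\]
The lower bound comes from the affine branches and holds for all $t$. Both bounds are also valid for the pressure over all invariant measures. Hence $F>0$ on $(\log4,\log64)$, and $F(\alpha)\to0$ as $\alpha\downarrow\log4$.

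Take $\beta=\log8$ and $\log4<\alpha<\beta$. Then $\gamma_c(\alpha,\beta)=\beta$, so $(c,\beta)$ is admissible. By Theorem~\ref{thm:1},
\[
\dimH\cL(\alpha,\beta)\ge\frac{\beta F(\beta)}{2\beta-\alpha}\ge\frac34F(\beta).
\]
This exceeds $F(\alpha)$ when $\alpha$ is close to $\log4$.
\end{example}

\subsection{Cylinders and windows}

The \emph{basic intervals} are the Markov intervals in case (M), and $X$ in case (E). Cutting them at the critical points gives the \emph{laps}. Let $Z$ be the set of endpoints of the laps and let $Z_n=\bigcup_{k=0}^nf^k(Z)$, using both values at junctions. Then $\#Z_n=O(n)$, because an endpoint of a Markov interval is mapped to another one or out of $X$. Let $\Lambda^*$ be the set of points of $\Lambda$ whose orbits miss $\bigcup_nZ_n$. The set $\Lambda\setminus\Lambda^*$ is countable, and preimages of points of $\Lambda^*$ lie in $\Lambda^*$.

An \emph{$n$-cylinder} is the closure of a nonempty set of points whose iterates of order $0,\ldots,n-1$ lie in the interiors of prescribed laps. It is an interval on which $f^n$ is strictly monotone, and the endpoints of its image lie in $Z_n$. The maximal length of an $n$-cylinder tends to $0$. In case (E) this holds because, by compactness, a single iterate $f^N$ maps all intervals of length $\delta$ onto $X$, so that $f^{N+1}$ is injective on none of them.

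A \emph{branch of length $n$} on a compact interval $U$ is a map $g$ from $U$ into the interior of an $n$-cylinder with $f^n\circ g=\mathrm{id}$. It is a $C^1$ diffeomorphism onto its image. Different branches of the same length on $U$ have disjoint images. If $U\cap Z_n=\varnothing$, then every point of $f^{-n}(U)$ lies in the image of such a branch.

We write
\[
x_n=f^n(x),\qquad S_n(x)=\log|(f^n)'(x)|,\qquad r_n(x)=-\log\dist(x_n,\Crit),
\]
with $\dist(\cdot,\varnothing)=1$. The letter $C$ denotes positive constants. By (C),
\begin{equation}\label{eq:power}
\log|f'(x_n)|\le C-r_n(x)/C.
\end{equation}
Since the $\lambda_c$ are finite, no critical point is ever mapped to a critical point. By continuity along the critical orbits, \emph{visits are sparse}: for each $M$ there is a neighborhood of $\Crit$ to which no orbit returns in fewer than $M$ steps.

A \emph{chain} is a sequence of intervals $W=W_0,W_1,\ldots,W_n$ such that, for $k<n$, $W_k$ lies in some $I_i$ and $W_{k+1}$ is its image under the $C^1$ map given on $I_i$. The next lemma is a form of the specification property.

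\begin{lemma}\label{lem:window}
There are $\delta_n\to0$ and integers $N_n=o(n)$ with the following property. For large $n$, every $x\in\Lambda^*\cup\Crit$ lies in a compact interval $W=W^n(x)$ which starts a chain $W_0,\ldots,W_n$ of subintervals of basic intervals with
\[
\max_{k\le n}|W_k|\le\delta_n,\qquad|W_n|\ge1/n,\qquad f^{n+N_n}(W)\supset X\setminus Z.
\]
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. In case (M), choose $K$ so that Markov cylinders of level $K$ are shorter than $\delta$. Let $W$ be the Markov cylinder of level $n+K$ given by a fixed itinerary of $x$. In case (E), enlarge an interval around $x$ until $\max_{k\le n}|W_k|=\delta$.

In both cases $f^{n+N}(W)\supset X\setminus Z$ for some $N=N(\delta)$. Also $|W_n|$ has a positive lower bound depending only on $\delta$: in case (M) it is a Markov cylinder of level $K$, and in case (E) we have $f^N(W_n)=X$. Now let $\delta=\delta_n$ tend to $0$ slowly enough.
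\end{proof}

We fix these intervals, call them \emph{windows}, and put
\[
T_n(x)=-\log|W^n(x)|\ge0.
\]

\subsection{Distortion}

Tempered distortion, the standing assumption of \cite{GR}, fails near a critical point. We replace it by one-sided estimates. Below, \eqref{eq:one} is a real analogue of \cite[Lemma 1.3]{Prz}, and \eqref{eq:three} is a degenerate cross-ratio inequality, compare \cite[Chapter IV]{MS}. For an interval $V\subset I_i$ let
\[
\err(V)=\min\Big\{C_0,\ \sup_V\log|f'|-\inf_V\log|f'|\Big\}.
\]

\begin{lemma}\label{lem:step}
If the constant $C_0$ is large enough, then for all $x\in V$,
\begin{align}
\log|f'(x)|&\le\log\frac{|fV|}{|V|}+\err(V),\label{eq:one}\\
\log|f'(x)|&\ge\log\frac{|fV|}{|V|}-\err(V)\quad\text{if }|V|\le\dist(x,\Crit).\label{eq:two}
\end{align}
If $V$ lies in a lap and $x$ cuts it into intervals $L$ and $R$, then
\begin{equation}\label{eq:three}
|f'(x)|\,\frac{|fV|}{|V|}\ge e^{-2\err(V)}\,\frac{|fL|}{|L|}\,\frac{|fR|}{|R|}.
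\end{equation}
Finally, for each $\eta>0$ there is $\delta>0$ such that every chain satisfies
\begin{equation}\label{eq:sum}
\sum_{k<n}\err(W_k)\le\eta n+C_0\big(1+\#\{k<n\colon|W_k|>\delta\}\big).
\end{equation}
\end{lemma}

\begin{proof}
If $\err(V)<C_0$, the first three claims follow from the mean value theorem. So it suffices to prove them with a constant error. We have $|f'(x)|\asymp\prod_c|x-c|^{\ell_c-1}$ on $X$.

There is a subinterval of $V$ of length at least $|V|/C$ whose distance from $\Crit$ is at least $|V|/C$. For $y$ in it, $|x-c|\le(1+C)|y-c|$ for all $c$. This gives \eqref{eq:one}. In the situation of \eqref{eq:two}, $|y-c|\le2|x-c|$ for all $y\in V$ and all $c$, which proves that inequality.

For \eqref{eq:three}, note that $|f'|\le C|f'(x)|$ on one of $L$ and $R$. If $x$ is close to a critical point, take the piece lying between $x$ and that point, and otherwise take either. On the other piece, $|f'|\le C|fV|/|V|$ by \eqref{eq:one}.

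Given $M$, choose a neighborhood of $\Crit$ with return times at least $M$. If $\delta$ is small, an interval of length at most $\delta$ either lies in this neighborhood or has $\err\le1/M$. The first case occurs for at most $1+n/M$ members of a chain. Taking $M\ge(1+C_0)/\eta$ gives \eqref{eq:sum}.
\end{proof}

If $W$ is a window of order $n$ or a subinterval of an $n$-cylinder, then the sum in \eqref{eq:sum} is $o(n)$, uniformly in $W$. Adding up \eqref{eq:one}, we get for such $W$ and all $x\in W$
\begin{equation}\label{eq:A}
S_n(x)\le\log\frac{|W_n|}{|W|}+o(n).
\end{equation}
If $W$ lies in an $n$-cylinder and $x$ cuts it into $L$ and $R$, the product of the inequalities \eqref{eq:three} along the chain is
\[
|(f^n)'(x)|\ge e^{-o(n)}\,\frac{|L_n||R_n|}{|W_n|}\,\frac{|W|}{|L||R|}.
\]
Hence
\begin{equation}\label{eq:B}
S_n(x)\ge\log\frac{\dist(x_n,\partial W_n)}{|W|}-o(n).
\end{equation}

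\subsection{Bound periods}

\begin{lemma}\label{lem:bind}
There are a non-decreasing function $\omega(r)=o(r)$ and integers $b_c(r)=r/\kappa_c+o(r)$ with the following property. Let $x\in X$ and $|x-c|=e^{-r}$, with $c\in\Crit$ and $r$ large. If $1\le k\le b_c(r)$ and $x_k$ is defined, then
\begin{gather}
|S_k(x)+(\ell_c-1)r-k\lambda_c|\le\omega(r),\label{eq:bindS}\\
\log|x_k-c_k|\le-\ell_cr+k\lambda_c+\omega(r),\qquad r_k(x)\le\omega(r).\label{eq:bindr}
\end{gather}
In particular, $S_k(x)=r+o(r)$ for $k=b_c(r)$.
\end{lemma}

\begin{proof}
Since $S_j(c_1)=j\lambda_c+o(j)$, we have $\log|f'(c_j)|=o(j)$. So $r_j(c)=o(j)$ by \eqref{eq:power}.

Fix $\theta\in(0,1)$ and let $k\le\theta r/\kappa_c$. Suppose inductively that the segments $V_j$ joining $x_j$ to $c_j$ have length at most $e^{-(1-\theta)r}$ for $1\le j<k$. For large $r$, each of them lies in a single $I_i$ and is much shorter than its distance from $\Crit$. So they form a chain, and \eqref{eq:one} and \eqref{eq:two} apply at both endpoints. By \eqref{eq:sum}, the numbers
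\[
S_{k-1}(x_1),\qquad S_{k-1}(c_1),\qquad\log(|V_k|/|V_1|)
\]
differ by $o(r)$, and therefore all equal $k\lambda_c+o(r)$. Also $|V_1|\asymp e^{-\ell_cr}$ and $|f'(x)|\asymp e^{-(\ell_c-1)r}$. Thus
\[
\log|V_k|=-\ell_cr+k\lambda_c+o(r)\le-(1-\theta)\ell_cr+o(r).
\]
As $\ell_c>1$, the induction continues. We obtain all three estimates with errors $o(r)$, uniformly for $k\le\theta r/\kappa_c$. Finally let $\theta=\theta(r)$ tend to $1$ slowly enough.
\end{proof}

Fix $R_0$ so large that for $r\ge R_0$ the lemma applies, $\omega(r)<r$, $b_c(r)\ge2$, and a point has at most one critical point within distance $e^{-r}$. Let $x\in\Lambda^*$. If $r_k=r_k(x)\ge R_0$, put $b_k=b_c(r_k)$, where $c$ is the critical point nearest to $x_k$. Otherwise put $b_k=0$. Define
\[
r_n^*(x)=\max\{r_k\colon k<n<k+b_k\},\qquad\max\varnothing=0.
\]
This is the depth of the deepest visit whose bound period is still running at time $n$. It controls the difference between the derivative and the size of the window.

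\begin{proposition}\label{prop:free}
Uniformly in $x\in\Lambda^*$,
\[
S_n(x)-o(n)\le T_n(x)\le S_n(x)+Cr_n^*(x)+o(n).
\]
\end{proposition}

\begin{proof}
The first inequality follows from \eqref{eq:A}. For the second, let $W=W^n(x)$. We move from time $0$ towards time $n$ by the following rule. Suppose we are at $k<n$.

If $|W_k|\le e^{-r_k}$, we go to $k+1$ and use \eqref{eq:two}.

Otherwise $r_k>-\log|W_k|\ge-\log\delta_n$, which tends to infinity with $n$. If $k+b_k>n$, we stop. If $k+b_k\le n$, we go to $k+b_k$. Since $|W_{k+b_k}|\le1$, Lemma~\ref{lem:bind} then gives
\[
S_{k+b_k}-S_k=r_k+o(b_k)\ge\log\frac{|W_{k+b_k}|}{|W_k|}-o(b_k).
\]

The lengths of these jumps add up to at most $n$. Together with \eqref{eq:sum}, this shows that the time $k\le n$ at which we finish satisfies
\[
S_k\ge T_n+\log|W_k|-o(n).
\]
If $k=n$, we conclude using $|W_n|\ge1/n$. If $k<n$, then $\log|W_k|\ge-r_k$ and $r_k\le r_n^*$, and $S_n\ge S_k-\ell_cr_k$ by \eqref{eq:bindS}. The claim follows.
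\end{proof}

\section{Hyperbolic sub-systems}\label{sec:hyp}

All our horseshoes will be defined on one interval.

\begin{lemma}\label{lem:base}
There are a compact interval $J\subset X\setminus Z$ and two different branches $\phi_0,\phi_1\colon J\to\operatorname{int}J$ of the same length. Moreover, $J'=\phi_0(J)$ satisfies $f^{N_*}(J')\supset X\setminus Z$ for some $N_*$.
\end{lemma}

\begin{proof}
There are infinitely many periodic points in $\Lambda$, and only finitely many of them lie in $\bigcup_nZ_n$. Take a periodic point $z\in\Lambda^*$, and let $m$ be twice its period. Let $J$ be a compact interval with $z$ in its interior, contained in the interior of the $m$-cylinder of $z$.

On $J$ the map $f^m$ is increasing. It moves each $y\ne z$ away from $z$, since otherwise the segment from $z$ to $y$ would lie in cylinders of all levels. So there is a branch $\phi\colon J\to\operatorname{int}J$ of length $m$ fixing $z$, and $\phi^k(J)$ shrinks to $z$.

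Every Markov cylinder in case (M), and every interval in case (E), covers $X\setminus Z$ under all large iterates. Take one in $\operatorname{int}J\setminus\{z\}$. It contains a point $y$ with $f^{jm}(y)=z$ for some $j$. Let $\psi$ be the branch of length $jm$, defined near $z$, with $\psi(z)=y$. For large $k$ the branches $\phi_0=\phi^{k+j}$ and $\phi_1=\psi\circ\phi^k$ are as required. The last claim holds because $J'$ is a neighborhood of $z$.
\end{proof}

Thus every point of $\Lambda^*$ has an $f^{N_*}$-preimage in $J'\cap\Lambda^*$ with the same exponents.

Next we place a branch with almost constant derivative inside each window. We keep at a polynomial distance from $Z_n$, in the spirit of the safe points of \cite{PRS}.

\begin{lemma}\label{lem:land}
There are integers $m(n)=n+o(n)$ such that, for large $n$ and every $x\in\Lambda^*\cup\Crit$, there is a branch $g\colon J\to W^n(x)$ of length $m(n)$ with
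\[
\log|g'|=-T_n(x)+o(n)
\]
uniformly on $J$ and in $x$.
\end{lemma}

\begin{proof}
Put $W=W^n(x)$ and $n'=n+N_n$. Let $Y$ consist of $Z_{n'}$ and the images under $f^{n'}$ of the endpoints of $W$, when defined. Then $\#Y\le Cn$. Choose $j=O(\log n)$, depending only on $n$, with $2^j>Cn$. The $2^j$ compositions $u$ of $j$ maps from $\{\phi_0,\phi_1\}$ have disjoint images, so one of them satisfies $u(J)\cap Y=\varnothing$.

By Lemma~\ref{lem:window} there is a branch $g_0$ of length $n'$ on $u(J)$ whose image meets $W$. This image contains no endpoint of $W$, so it lies in $W$. Put $g=g_0\circ u\circ\phi_0$.

Let $y\in g(J)$. The distance from $y_{n'}$ to $\partial u(J)$ is at least $C^{-j}=e^{-o(n)}$. By \eqref{eq:B}, applied to $g_0(u(J))$, we get $S_{n'}(y)\ge T_n(x)-o(n)$. By \eqref{eq:A}, applied to $W$,
\[
S_{n'}(y)\le S_n(y)+CN_n\le T_n(x)+o(n).
\]
Finally, the length of $u\circ\phi_0$ and the logarithm of its derivative are $O(\log n)$.
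\end{proof}

Let $\cG_n(q,\eps)$ be the set of branches $g\colon J\to J$ of length $n$ with $\big|\log|g'|+nq\big|<\eps n$ on $J$. Define
\[
H_\eps(q)=\sup_{n\ge1}\frac1n\log\#\cG_n(q,\eps),\qquad H(q)=\inf_{\eps>0}H_\eps(q).
\]
These functions take values in $\{-\infty\}\cup[0,\infty)$. Let $\cC_n(q,\eps)$ be the family of $n$-cylinders that contain a point $x\in J'\cap\Lambda^*$ with $|T_n(x)-nq|<\eps n$.

\begin{lemma}\label{lem:count}
For fixed $q$ and $\eps$, and for large $n$, we have $\#\cC_n(q,\eps)\le e^{nH_{2\eps}(q)+o(n)}$.
\end{lemma}

\begin{proof}
Choose such a point $x$ in each cylinder of the family. For large $n$ we have $W^n(x)\subset J$, so Lemma~\ref{lem:land} assigns to $x$ a branch $g\in\cG_{m(n)}(q,2\eps)$.

Fix $g$ and $y\in g(J)$. If $g$ is assigned to $x$, then for $k<n$ the points $x_k$ and $y_k$ lie in one basic interval and are within $\delta_n$ of each other. So $y_k$ determines the lap of $x_k$, unless $\dist(y_k,\Crit)\le\delta_n$. Since visits are sparse, this happens for $o(n)$ values of $k$, and each time there are at most two possible laps. Hence $g$ is assigned to at most $e^{o(n)}$ cylinders.
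\end{proof}

\begin{proposition}\label{prop:H}
The function $H$ is concave and upper semicontinuous, $H(q)\le q$, and $\{H>-\infty\}$ is a compact subinterval of $[0,\infty)$. Every measure in the definition of $P$ satisfies $h_\mu(f)\le H(\chi(\mu))$. Moreover,
\[
P(t)=\max_q\big(H(q)-tq\big),\qquad H(q)=qF(q)\quad\text{for }q>0.
\]
\end{proposition}

\begin{proof}
Semicontinuity follows from $H_\eps(q')\le H_{2\eps}(q)$ for $|q-q'|<\eps$. Composing $m$ elements of $\cG_n(q,\eps)$ and then $n$ elements of $\cG_m(q',\eps)$ gives distinct elements of $\cG_{2nm}(\frac{q+q'}2,\eps)$. So $H$ is midpoint concave, hence concave. Disjointness of the images gives $\#\cG_n(q,\eps)\le e^{n(q+\eps)}$, so $H(q)\le q$. Clearly $H(q)=-\infty$ for $q>\sup\log|f'|$.

Let $\mu$ be ergodic with positive entropy and finite exponent $q$. Then $\mu$-almost every $x$ lies in $\Lambda^*$ and has an $f^{N_*}$-preimage $y\in J'$ with $\chi(y)=q$. By \eqref{eq:power}, $r_n(y)=o(n)$. So $T_n(y)/n\to q$ by Proposition~\ref{prop:free}. The $(n+N_*)$-cylinder of $y$ determines the $n$-cylinder of $x$. By Lemma~\ref{lem:count}, almost every $x$ therefore lies, for all large $n$, in a fixed family of at most $e^{nH_{2\eps}(q)+o(n)}$ cylinders of level $n$. The laps form a generating partition, so the Shannon--McMillan--Breiman theorem gives $h_\mu(f)\le H(q)$. Thus $P(t)\le\max_q(H(q)-tq)$.

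Conversely, take $K\ge2$ branches $J\to J$ of length $n$. The uniform Bernoulli measure on their limit set, averaged over $n$ iterates, is ergodic with entropy $\frac1n\log K$ and finite exponent. Using $\phi_0$ and $\phi_1$ we see that $H$ is positive somewhere. Using $\cG_n(q,\eps)$ we get an exponent within $\eps$ of $q$, so $P(t)\ge H(q)-tq$ whenever $H(q)>0$. By concavity this extends to the points where $H(q)=0$. Legendre duality now gives $H(q)=\inf_t(P(t)+tq)$.
\end{proof}

We shall use two consequences of concavity.
\begin{itemize}
\item[(F1)] For $0<q_1\le q\le q_2$ we have $F(q)\ge\min\{F(q_1),F(q_2)\}$.
\item[(F2)] Either $H(0)=F(0)=-\infty$, or $H(0)=0$ and $F$ is non-increasing on $[0,\infty)$.
\end{itemize}

\section{Upper bound for the dimension}\label{sec:upp}

Call a sequence $n_i\to\infty$ \emph{free} for $x\in\Lambda^*$ if $r^*_{n_i}(x)=o(n_i)$. It has \emph{exponent} $q$ if $S_{n_i}(x)/n_i\to q$. In that case $T_{n_i}(x)/n_i\to q$ by Proposition~\ref{prop:free}, and so $q\ge0$.

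\begin{lemma}\label{lem:alt}
Let $x\in\Lambda^*\cap\cL(\alpha,\beta)$ with $\alpha>-\infty$. Then $x$ has a free sequence of exponent $\beta$. Moreover, one of the following holds.
\begin{itemize}
\item[(a)] There is a free sequence of exponent $\alpha$.
\item[(b)] There are $c\in\Crit$ and a free sequence $(k_i)$ of exponent $q\in(\alpha,\beta]$ with $r_{k_i}/k_i\to\rho_c(\alpha,q)$ and $\alpha\le\gamma_c(\alpha,q)\le\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|S_n|=O(n)$, so $r_n=O(n)$ by \eqref{eq:power}. Consider a sequence $(n_i)$ that is not free. Along a subsequence there are times $k_i<n_i<k_i+b_{k_i}$ with $r_{k_i}/n_i$ bounded away from $0$. Then $k_i\to\infty$, and we may assume that
\[
x_{k_i}\to c\in\Crit,\qquad r_{k_i}/k_i\to\rho\in(0,\infty),\qquad S_{k_i}/k_i\to q\le\beta.
\]

We claim that both $(k_i)$ and $k_i'=k_i+b_{k_i}$ are free. If $j<k_i<j+b_j$, then $r_{k_i}\le\omega(r_j)=o(k_i)$ by \eqref{eq:bindr}. This is impossible for large $i$, so $r^*_{k_i}=0$. It follows that any $j$ with $j<k_i'<j+b_j$ satisfies $j>k_i$. For such $j$ we have $r_j\le\omega(r_{k_i})=o(k_i)$, which proves the claim.

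By \eqref{eq:bindS}, uniformly for $k_i<n\le k_i'$,
\begin{equation}\label{eq:psi}
\frac{S_n}n=\Psi\Big(\frac{n-k_i}{k_i}\Big)+o(1),\qquad
\Psi(t)=\frac{q-(\ell_c-1)\rho+\lambda_ct}{1+t}.
\end{equation}
On $[0,\rho/\kappa_c]$ the function $\Psi$ is monotone. Its values there are limit points of $S_n/n$, so they lie in $[\alpha,\beta]$. The exponent of $(k_i')$ is $\Psi(\rho/\kappa_c)=(q+\rho)/(1+\rho/\kappa_c)$.

Now take $(n_i)$ with $S_{n_i}/n_i\to\beta$. If it is not free, then $\Psi$ takes the value $\beta$. As $\Psi(0)<q\le\beta$, it takes this value at the right endpoint, and $(k_i')$ is the sequence we need.

Next take $(n_i)$ with $S_{n_i}/n_i\to\alpha$. If it is free, (a) holds. Otherwise $\Psi$ takes the value $\alpha$ at an endpoint. The right endpoint gives (a). The left endpoint gives $\rho=\rho_c(\alpha,q)$, and hence (b).
\end{proof}

For $s>0$, let $E_s$ be the set of $x\in J'\cap\Lambda^*$ with the following property: there are $q,\rho\ge0$ with
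\begin{equation}\label{eq:small}
H(q)<s(q+\rho)
\end{equation}
and a free sequence $(n_i)$ of exponent $q$ with $\liminf r_{n_i}/n_i\ge\rho$.

\begin{lemma}\label{lem:cover}
We have $\dimH E_s\le s$.
\end{lemma}

\begin{proof}
Fix $(q,\rho)$ satisfying \eqref{eq:small}, and let $\eps>0$. Let $E(q,\rho,\eps)$ be the set of $x\in J'\cap\Lambda^*$ such that, for infinitely many $n$,
\begin{equation}\label{eq:event}
|T_n(x)-nq|<\eps n,\qquad S_n(x)>n(q-\eps),\qquad r_n(x)>n(\rho-\eps).
\end{equation}
If $H(q)=-\infty$, this set is empty for small $\eps$ by Lemma~\ref{lem:count}.

Otherwise $q+\rho>0$. If $\rho>\eps$, cover the points satisfying \eqref{eq:event} by the intervals
\[
\Delta\cap f^{-n}\big(B(c,e^{-n(\rho-\eps)})\big),\qquad\Delta\in\cC_n(q,\eps),\ c\in\Crit.
\]
If $\rho\le\eps$, use the cylinders $\Delta$ themselves. Keep only the intervals that contain a point satisfying \eqref{eq:event}. By \eqref{eq:A}, each has length at most $e^{-n(q+\rho-2\eps)+o(n)}$. By Lemma~\ref{lem:count}, the sum of the $s$-th powers of their lengths is at most
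\[
\exp\big(n[H_{2\eps}(q)-s(q+\rho-2\eps)]+o(n)\big).
\]
This is summable in $n$ for some $\eps=\eps(q,\rho)$, and then $\dimH E(q,\rho,\eps)\le s$.

The set $E(q,\rho,\eps)$ contains every point of $E_s$ whose two parameters differ from $q$ and $\rho$ by less than $\eps$. Countably many such neighborhoods cover the set of pairs satisfying \eqref{eq:small}.
\end{proof}

\begin{proposition}\label{prop:upper}
For every set $A$ as in Theorem~\ref{thm:1},
\[
\dimH\bigcup_{(\alpha,\beta)\in A}\cL(\alpha,\beta)\le\max\Big\{0,\sup_AD\Big\}.
\]
The sets $\{-\infty<\underline\chi<0,\ \overline\chi\le0\}$ and $\{\underline\chi=-\infty\}$ have dimension $0$.
\end{proposition}

\begin{proof}
Since $f^{N_*}$ is piecewise Lipschitz, it suffices by Lemma~\ref{lem:base} to consider points $x\in J'\cap\Lambda^*$.

Let $s>\max\{0,\sup_AD\}$ and $x\in\cL(\alpha,\beta)$ with $(\alpha,\beta)\in A$. We show that $x\in E_s$. If $F(\beta)<s$, use the free sequence of exponent $\beta$, with $\rho=0$. Otherwise $F(\alpha)<s\le F(\beta)$ and $G(\alpha,\beta)<s$, and we use the alternative in Lemma~\ref{lem:alt}.

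In case (a) we have $\alpha\ge0$, and \eqref{eq:small} holds for the pair $(\alpha,0)$. This is clear for $\alpha>0$. For $\alpha=0$, the inequality $F(0)<F(\beta)$ and (F2) give $H(0)=-\infty$.

In case (b), \eqref{eq:small} holds for the pair $(q,\rho_c(\alpha,q))$. For $q>0$ this is because $(c,q)$ is admissible, and for $q=0$ because $H(0)\le0$. Lemma~\ref{lem:cover} now gives the first claim.

If $-\infty<\alpha<0$ and $\beta\le0$, then case (b) must hold with $q=0$. So $x\in E_s$ for every $s>0$.

Finally let $\underline\chi(x)=-\infty$. By Proposition~\ref{prop:free}, $S_n\ge-Cr_n^*-o(n)$, so $r_n/n$ is unbounded. Given $M>2$, there are thus infinitely many $n$ with $r_n>Mn$ and $r_n>r_k$ for all $k<n$. For these $n$ we have $r_n^*=0$ by \eqref{eq:bindr}, and hence $S_n\ge-n$ when $n$ is large. By \eqref{eq:A}, the point $x$ then lies in an interval $\Delta\cap f^{-n}(B(c,e^{-Mn}))$ of length at most $e^{-(M-2)n}$, where $\Delta$ is an $n$-cylinder. There are at most $e^{Cn}$ such intervals. So the dimension is at most $C/(M-2)$, and $M$ is arbitrary.
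\end{proof}

\section{Lower bound for the dimension}\label{sec:low}

\subsection{Branches passing near a critical point}

\begin{lemma}\label{lem:exc}
Let $c\in\Crit$. There is $k_0$ such that for every large $n$ there is a branch $g^c_n\colon J\to J$ of length $m'=n+o(n)$ with the following property. Uniformly for $y\in g_n^c(J)$, we have $S_k(y)=O(1)$ for $k\le k_0$, and
\[
S_k(y)=-(\ell_c-1)\kappa_cn+\lambda_ck+o(n)\qquad\text{for }k_0<k\le m'.
\]
In particular $S_{m'}(y)=\kappa_cn+o(n)$, and therefore $H(\kappa_c)\ge0$.
\end{lemma}

\begin{proof}
We omit the index $c$. Let $W=W^n(c)$. We first show that $T_n(c)=\kappa n+o(n)$. By \eqref{eq:one} and \eqref{eq:sum},
\[
\lambda n+o(n)=S_{n-1}(c_1)\le-\log|W_1|+o(n).
\]
As $|W_1|\asymp|W|^\ell$, this gives $T_n(c)\ge\kappa n-o(n)$. Suppose that $T_n(c)\ge(\kappa+\eta)n$ for a fixed $\eta>0$ and arbitrarily large $n$. Then \eqref{eq:bindr} applies at time $n$ to all points of $W\setminus\{c\}$ and shows that $|W_n|$ is exponentially small. This contradicts $|W_n|\ge1/n$.

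Let $g\colon J\to W$ be the branch of length $m=m(n)$ from Lemma~\ref{lem:land}. Take $y\in g(J)$ and put $r=-\log|y-c|$. We know that $S_m(y)=\kappa n+o(n)$ and $r\ge\kappa n-o(n)$. If $r\ge(\kappa+\eta)n$ with $n$ large, then $m\le b_c(r)$, and \eqref{eq:bindS} gives
\[
S_m(y)\le\kappa n-(\ell-1)\eta n+o(n),
\]
a contradiction. Hence $r=\kappa n+o(n)$ and $b=b_c(r)=n+o(n)$.

The formula for $S_k(y)$ now follows from \eqref{eq:bindS} for $1\le k\le\min\{b,m\}$. For $b<k\le m$ it follows from
\[
S_m(y)-C(m-k)\le S_k(y)\le S_b(y)+C(k-b).
\]

It remains to pull $W$ back into $J$. In case (E), choose $c'\in J'$ and $k_0$ with $f^{k_0}(c')=c$. In case (M), choose a Markov cylinder in $J$ which some $f^{k_0}$ maps onto the basic interval containing the windows of $c$, and let $c'$ be the preimage of $c$ in it. No critical point is mapped to $c$, so the derivative of $f^{k_0}$ at $c'$ is nonzero. Composing the corresponding local inverse with $g$ gives $g_n^c$.
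\end{proof}

\subsection{Concatenation of branches}

\begin{proposition}\label{prop:lower}
Let $\alpha\le\beta$ and $\beta>0$. Then $\dimH\cL(\alpha,\beta)\ge s$ in each of the following cases:
\begin{itemize}
\item[(i)] $s=\min\{F(\alpha),F(\beta)\}$;
\item[(ii)] $s=\min\{H(q)/(q+\rho),F(\beta)\}$, where $(c,q)$ is admissible and $\rho=\rho_c(\alpha,q)$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $s>0$. Put $q_i=\beta$ for odd $i$. For even $i$, put $q_i=q$ in case (ii). In case (i) put $q_i=\alpha$ if $\alpha>0$, and $q_i=\beta/i$ if $\alpha=0$. Using (F2) in the last case, we always have $H(q_i)\ge sq_i>0$. Choose $n_i$ so that $\cF_i=\cG_{n_i}(q_i,q_i/i)$ satisfies
\[
\log\#\cF_i\ge(1-1/i)\,n_iH(q_i).
\]

We list families of branches $J\to J$ in stages. The \emph{regular part} of stage $i$ consists of $t_i/n_i$ copies of $\cF_i$. In case (ii), for even $i$, it is followed by the one-element family $\{g^c_n\}$ with $n=\lfloor\rho t_i/\kappa_c\rfloor$. We call this an \emph{excursion}. Here $t_i$ is a multiple of $n_i$, so large that Lemma~\ref{lem:exc} applies when it is needed and that
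\begin{equation}\label{eq:fast}
q_it_i\ge i\,(\tau_{i-1}+n_{i+1}),
\end{equation}
where $\tau_{i-1}$ is the total length of the earlier stages.

The \emph{intervals of level $j$} are the sets $g_1\circ\cdots\circ g_j(J)$, where each $g_k$ belongs to the $k$-th family of the list. They are pairwise disjoint. Let $K\subset\Lambda$ be the Cantor set they define. Let $\nu$ be the probability measure on $K$ that gives equal mass to intervals of the same level.

\emph{Exponents.} Let $x\in K$. Along a single branch from $\cF_i$, all partial sums of $\log|f'|$ are $O(n_i)$, because the terms are bounded above and the full sum is non-negative. By \eqref{eq:fast}, $n_i=o(\tau_{i-1})$ and $\tau_{i-1}=o(t_i)$.

It follows that, during the regular part of stage $i$, the ratio $S_n(x)/n$ is within $o(1)$ of a convex combination of $q_i$ and its value at the start of the stage. At the end of the regular part it equals $q_i+o(1)$. In case (i) this already gives $x\in\cL(\alpha,\beta)$.

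During an excursion the ratio stays at $q+o(1)$ for $k_0$ steps. By Lemma~\ref{lem:exc} it then follows the function $\Psi$ of \eqref{eq:psi} up to $o(1)$. This function runs monotonically from $\Psi(0)=\alpha$ to $\gamma_c(\alpha,q)\in[\alpha,\beta]$. So $K\subset\cL(\alpha,\beta)$ in case (ii) as well.

\emph{Dimension.} Let $h_j$ be the sum of the logarithms of the cardinalities of the first $j$ families. Let $\sigma_j$ be the sum, over the same families, of $\max_g\max_J(-\log|g'|)$. An interval of level $j$ has mass $e^{-h_j}$ and length at least $|J|e^{-\sigma_j}$. An interval with length between $e^{-\sigma_{j+1}}$ and $e^{-\sigma_j}$ meets a bounded number of them, so its mass is at most $Ce^{-h_j}$. By the mass distribution principle,
\[
\dimH K\ge\liminf_{j\to\infty}h_j/\sigma_{j+1}.
\]

A copy of $\cF_i$ increases $h_j$ and $\sigma_j$ by amounts whose ratio is at least $s(i-1)/(i+1)$. At the end of an excursion in stage $i$, \eqref{eq:fast} and Lemma~\ref{lem:exc} give
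\[
h_j\ge(1-o(1))\,t_iH(q),\qquad\sigma_j\le(1+o(1))\,t_i(q+\rho).
\]
Therefore $\liminf h_j/\sigma_j\ge s$. If the $(j+1)$-st family is an excursion, then $h_j=h_{j+1}$. If it is a copy of $\cF_i$, then $\sigma_{j+1}-\sigma_j=O(n_i)=o(\sigma_j)$ by \eqref{eq:fast}. Hence $\liminf h_j/\sigma_{j+1}\ge s$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Since $H(q)=qF(q)$, the supremum of the numbers $s$ in Proposition~\ref{prop:lower} is $D(\alpha,\beta)$. The matching upper bound is Proposition~\ref{prop:upper}.
\end{proof}

\begin{remark}\label{rem:GR}
Assume (M) and $\Crit=\varnothing$. Then $P(t)$ is the usual topological pressure of $-t\log|f'|$. Indeed, on the subshift this potential is a uniform limit of locally constant ones, whose equilibrium states have positive entropy. By (F1) and (F2), $D(\alpha,\beta)=\min_{[\alpha,\beta]}F$, which is one formula of \cite[Theorem 1]{GR}. For the other, apply Theorem~\ref{thm:1} to the pairs $(\alpha',\beta')$ with $0<\alpha'\le\beta$ and $\beta'\ge\alpha$. It shows that the set $\{0<\underline\chi\le\beta,\ \overline\chi\ge\alpha\}$ has dimension $\max\{0,\max_{[\alpha,\beta]}F\}$.
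\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Denote the supremum in the statement by $\Phi(\alpha)$. By Theorem~\ref{thm:1} and Proposition~\ref{prop:upper},
\[
\dimH\{\underline\chi=\alpha\}=\max\Big\{0,\sup_{\beta>0,\ \beta\ge\alpha}D(\alpha,\beta)\Big\}.
\]
Since $\rho_c(\alpha,q)$ is smallest when $\ell_c=\ell$, we have $D(\alpha,\beta)\le\Phi(\alpha)$.

For the converse, the term $q=\alpha$ of the supremum, present when $\alpha>0$, is $D(\alpha,\alpha)$. Now let $q>\max\{0,\alpha\}$ with $H(q)>0$, and take $c$ with $\ell_c=\ell$. Put $\rho=\rho_c(\alpha,q)$, $\gamma=\gamma_c(\alpha,q)$ and $\tau=\rho/\kappa_c$. The corresponding term of the supremum is $s=H(q)/(q+\rho)\le F(q)$. We have $\gamma=(q+\tau\kappa_c)/(1+\tau)$, and $H(\kappa_c)\ge0$ by Lemma~\ref{lem:exc}. So concavity gives
\[
F(\gamma)\ge\frac{H(q)}{(1+\tau)\gamma}=s.
\]
If $\gamma\ge\alpha$, then $(c,q)$ is admissible for $\beta=\max\{q,\gamma\}$, and $D(\alpha,\beta)\ge s$. If $\gamma<\alpha<q$, then $D(\alpha,\alpha)=F(\alpha)\ge s$ by (F1). This proves the first formula.

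For $\alpha<0$ we have $\Phi(\alpha)=(1-1/\ell)\,t$, where
\[
t=\max_{q\ge0}\frac{H(q)}{q+|\alpha|/\ell}>0.
\]
By Proposition~\ref{prop:H} this number solves $P(t)=t|\alpha|/\ell$. The solution is unique because $P$ is non-increasing. Finally, $\sup_{\alpha<0}\Phi(\alpha)=(1-1/\ell)d_0$. The last two claims therefore follow from the second part of Theorem~\ref{thm:1} and from Proposition~\ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We use the following known facts, which hold for almost every parameter without an attracting cycle.
\begin{itemize}
\item All cycles are hyperbolic repelling, and there is an absolutely continuous invariant probability measure $\mu$ \cite{Lyu}.
\item This measure is ergodic and $h_\mu(f)=\chi(\mu)>0$. Its support is a cycle of intervals. One of them, $X$, has the critical point in its interior, and the return map $f^k|X$ is unimodal and topologically exact. See \cite[Chapters III and V]{MS}.
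\item The Lyapunov exponent of the critical value exists and equals $\chi(\mu)$ \cite[Corollary 1.1 of the arXiv version]{AM}.
\end{itemize}
So $f^k|X$ satisfies (E) and (C) with $\ell=2$. By Proposition~\ref{prop:H}, it has $d_0=1$. Since $\log|f'|$ is bounded above, the lower exponent for $f^k$ is $k$ times the lower exponent for $f$. Theorem~\ref{thm:2} thus gives dimension $1/2$ inside $X$, and taking all preimages does not change the dimension. The remaining orbits stay away from the critical point. They have positive lower exponent by Ma\~n\'e's hyperbolicity theorem \cite[Chapter III]{MS}.
\end{proof}

\end{document}
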